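\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\Lam}{\boldsymbol{\Lambda}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Sublinear Time Eigenvalue Approximation via Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharjee, Dexter, Drineas, Musco, and Ray proved that a small random principal submatrix of a symmetric matrix $\bv A\in\R^{n\times n}$ with entries in $[-1,1]$ determines every eigenvalue of $\bv A$ to within $\pm\epsilon n$. We give a short, elementary proof of their theorem. It shows that a submatrix of expected dimension $O(1/(\epsilon^3\delta))$ suffices for success probability $1-\delta$, which is their bound with the logarithmic factors removed. The idea is to reach the sample by discarding half of the indices at a time. One such step can at most double the norm of the part of the matrix carrying the small eigenvalues, so the random submatrix norm bounds needed in earlier proofs are not needed here. The large eigenvalues are handled by the Courant--Fischer theorem and one fourth moment. No concentration inequality other than Markov's is used. An appendix shows that the same scheme, with a matrix Hoeffding bound in place of the fourth moment, gives dimension $O(\epsilon^{-2}\log(2/(\epsilon\delta)))$.
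\end{abstract}

\section{Introduction}

Computing the spectrum of a dense $n\times n$ matrix requires reading all of it. If the entries are bounded and additive error is acceptable, far less is needed. Bhattacharjee, Dexter, Drineas, Musco, and Ray \cite{BDD} showed that one may sample a principal submatrix of dimension $\mathrm{poly}(\log n,1/\epsilon)$, rescale it, and report its eigenvalues, padded with zeros. All $n$ estimates are then within $\epsilon n$ of the truth with good probability.

This algorithm is much simpler than its known analyses \cite{BDD,SW,MWW}. Each of them applies matrix concentration to the large eigenvalues, follows it with a perturbation argument for indefinite matrices, and controls the small eigenvalues by a separate bound on the norm of a random principal submatrix. This leads to the question we consider:

\begin{center}
\emph{Can the guarantee be proved using only basic linear algebra and Markov's inequality?}
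\end{center}

\subsection{Our Contributions}

We show that it can. The algorithm is unchanged from \cite{BDD} and is recalled as Algorithm \ref{alg:main}.

\begin{restatable}[Eigenvalue Approximation by Uniform Sampling]{theorem}{mainthm}\label{thm:main}
Let $\bv A\in\R^{n\times n}$ be symmetric with $\norm{\bv A}_\infty\le1$, let $\epsilon,\delta\in(0,1)$, and let $0<s\le n$. Put each index of $[n]$ in $S$ independently with probability $s/n$. Let $\tilde\lambda_1\ge\dots\ge\tilde\lambda_n$ be the eigenvalues of $\frac ns\bv A_S$ together with $n-|S|$ zeros. If $s\ge\frac{10^6}{\epsilon^3\delta}$, then with probability at least $1-\delta$,
\[
|\tilde\lambda_i-\lambda_i(\bv A)|\le\epsilon n\qquad\text{for all }i\in[n].
\]
\end{restatable}

\noindent\textbf{Comparison to known bounds.}
Sorting the padded list puts the nonnegative eigenvalues of the sample first, the negative ones last, and the added zeros in between. These are exactly the estimates in the main theorem of \cite[Theorem 1]{BDD}, which reaches the same conclusion under the assumption
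$s\ge\frac{c\log(1/(\epsilon\delta))\log^3n}{\epsilon^3\delta}$.
So Theorem \ref{thm:main} implies that theorem in full.\footnote{As usual, the logarithmic factors are read as being at least $1$. Some such convention is needed in \cite{BDD}. Otherwise $\epsilon\delta$ close to $1$ would allow $s<1/2$, and for the all-ones matrix the estimate $n|S|/s$ of $\lambda_1=n$ would be either $0$ or more than $2n$. Also, if the required $s$ exceeds $n$, one reads the whole matrix.} The complete proof is in Section \ref{sec:proof}.

\medskip
\noindent\textbf{A refined bound.}
Later work lowered the exponent of $1/\epsilon$ from $3$ to $2$ \cite{SW,MWW}. Our method reaches this exponent too, at the cost of quoting one standard matrix tail bound. The following is proved in Appendix \ref{app:refined} and is not used for Theorem \ref{thm:main}.

\begin{restatable}[Refined Sample Complexity]{theorem}{refinedthm}\label{thm:refined}
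For a universal constant $c$, the conclusion of Theorem \ref{thm:main} also holds when $s\ge\frac{c}{\epsilon^2}\log\frac{2}{\epsilon\delta}$.
\end{restatable}

\subsection{Related Work}

The proof in \cite{BDD} splits $\bv A$ into parts with large (outlying) and small (middle) eigenvalues. Following Bakshi, Chepurko, and Jayaram \cite{BCJ}, it uses that the outlying eigenvectors are incoherent. The outlying part is analyzed with the matrix Bernstein inequality and a perturbation theorem for non-Hermitian matrices. The middle part is analyzed with the random submatrix bound of Rudelson and Vershynin \cite{RV} and Tropp \cite{Tropp08}, which rests on decoupling and a noncommutative Khintchine inequality. An appendix of \cite{BDD} avoids the non-Hermitian theorem, but needs $s$ of order $\epsilon^{-4}\log n$ and still uses the other two tools.

Swartworth and Woodruff \cite{SW} showed that $s=O(\epsilon^{-2}\log^2(1/\epsilon))$ suffices for constant success probability. They prove subspace embeddings at every scale of the spectrum, track the interactions between dyadic groups of eigenvalues, and use the same bound on the middle part. They then remove the dependence on $n$ by applying their theorem again to the sampled matrix. Menand, Waingarten, and Woodruff \cite{MWW} recently obtained dimension $O(\epsilon^{-2}\log(1/\epsilon))$ for row norm sampling, and sketch a reduction from the bounded entry model to that one. They sharpen the dyadic argument and, following \cite{MW}, treat the middle part by decoupling, symmetrization, and matrix concentration. We therefore do not claim the dependence on $\epsilon$ in Theorem \ref{thm:refined} as new. Our contribution is the proof.

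Several of our ingredients are borrowed. The eigenvalue split and the incoherence estimate come from \cite{BDD,BCJ}, and the matrix in Lemma \ref{lem:moment} is a real symmetric version of one studied in \cite{BDD}. That a sample is again a bounded entry matrix, and so can be sampled further, is used in \cite{SW}. Iterated random halving is a classical device of Talagrand \cite{Talagrand}, applied to row selection by Rudelson \cite{Rudelson}. Lemma \ref{lem:perturb} uses a monotonicity argument familiar from relative perturbation theory; see Veseli\'c and Slapni\v{c}ar \cite{VS}. The pairing count in Lemma \ref{lem:moment} is the fourth moment case of the usual proof of the noncommutative Khintchine inequality. What appears to be new is the observation that halving makes the middle part trivial, and the short proof that results.

\subsection{Technical Overview}

Sampling in one shot rescales the matrix by $n/s$, which is why the middle part is hard to control. We instead sample in stages, each of which rescales by at most $2$.

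\begin{definition}[Halving Matrix]\label{def:halving}
A random diagonal matrix $\bv D$ is a \emph{halving matrix} if, for some $q\in[1/2,1]$, its diagonal entries are independent and equal $1/q$ with probability $q$ and $0$ otherwise. In particular $\bv 0\preceq\bv D\preceq2\bv I$, and the variables $z_i=\bv D_{ii}-1$ satisfy $\E z_i=0$ and $|z_i|\le1$.
\end{definition}

One stage replaces the current matrix $\bv B$ by $\bv D^{1/2}\bv B\bv D^{1/2}$. We split $\bv B$ afresh at each stage.

\begin{definition}[Eigenvalue Split]\label{def:split}
For symmetric $\bv B\in\R^{n\times n}$ and $\theta>0$, let $\Lam\in\R^{r\times r}$ be the diagonal matrix of the eigenvalues of $\bv B$ of magnitude greater than $\theta$, and let $\bv V\in\R^{n\times r}$ hold corresponding orthonormal eigenvectors. Set
\[
\bv J=\sgn(\Lam),\qquad \bv U=\bv V|\Lam|^{1/2},\qquad \bv B_o=\bv U\bv J\bv U^T,\qquad \bv B_m=\bv B-\bv B_o .
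\]
Thus $\bv B_o=\bv V\Lam\bv V^T$, $\bv U^T\bv U=|\Lam|$, and $\norm{\bv B_m}_2\le\theta$.
\end{definition}

\noindent\textbf{The middle eigenvalues.}
Since $\norm{\bv D}_2\le2$, we always have $\norm{\bv D^{1/2}\bv B_m\bv D^{1/2}}_2\le2\theta$. Nothing more is needed.

\medskip
\noindent\textbf{The outlying eigenvalues.}
A halving step turns the outlying eigenvalues into those of $\bv J(|\Lam|+\bv E)$, where $\bv E=\bv U^T(\bv D-\bv I)\bv U$ is symmetric. They depend monotonically on $|\Lam|+\bv E$, so they move by at most $\theta$ if $\norm{\bv E}_2\le\theta$. When $N$ indices remain, a fourth moment shows that this is likely once $\theta\gg N^{2/3}$.

\medskip
\noindent\textbf{Completing the argument.}
After rescaling by $n/N$, the stage with $N$ indices costs about $nN^{-1/3}$. These costs form a geometric series dominated by the last stage, where $N\approx s$. The total is about $ns^{-1/3}$.

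\section{Notation and Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\bv A_S$ for the principal submatrix indexed by $S$. The largest magnitude of an entry, the spectral norm, and the Frobenius norm are $\norm{\cdot}_\infty$, $\norm{\cdot}_2$, and $\norm{\cdot}_F$. The symbol $\preceq$ is the positive semidefinite order. Functions of a diagonal matrix are applied to its diagonal entries. The eigenvalues of a symmetric $\bv X$ are $\lambda_1(\bv X)\ge\lambda_2(\bv X)\ge\cdots$. For symmetric $\bv X,\bv Y$ of the same size, let
\[
d(\bv X,\bv Y)=\max_i|\lambda_i(\bv X)-\lambda_i(\bv Y)|.
\]
This distance obeys the triangle inequality. We use three textbook facts \cite{HJ}.

\begin{fact}[Eigenvalues of a product]\label{fact:product}
If $\bv X\in\R^{n\times r}$, $\bv Y\in\R^{r\times n}$, and $r\le n$, then the eigenvalues of $\bv{XY}$, with multiplicity, are those of $\bv{YX}$ together with $n-r$ zeros.
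\end{fact}

\begin{fact}[Courant--Fischer]\label{fact:cf}
For symmetric $\bv X$, $\displaystyle\lambda_k(\bv X)=\max_{\dim F=k}\ \min_{\bv 0\ne\bv x\in F}\frac{\bv x^T\bv X\bv x}{\bv x^T\bv x}$.
\end{fact}

\begin{fact}[Weyl]\label{fact:weyl}
For symmetric $\bv X,\bv Y$, $d(\bv X,\bv Y)\le\norm{\bv X-\bv Y}_2$.
\end{fact}

\section{Eigenvalue Estimation using Uniform Sampling}\label{sec:proof}

We analyze the following algorithm. The halving steps appear only in the analysis.

\begin{algorithm}[H]
\caption{The uniform sampling estimator of \cite{BDD}}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input:} symmetric $\bv A\in\R^{n\times n}$ with $\norm{\bv A}_\infty\le1$, and a sample size $s\le n$.
\STATE Form $S$ by keeping each $i\in[n]$ independently with probability $s/n$.
\STATE \textbf{Return:} the eigenvalues of $\frac ns\bv A_S$ and $n-|S|$ zeros, in decreasing order.
\end{algorithmic}
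\end{algorithm}

\subsection{Outer and Middle Eigenvalue Bounds}\label{sec:step}

In this subsection $\bv B\in\R^{n\times n}$ is symmetric, $\norm{\bv B}_\infty\le1$, and $\bv B$ has at most $N$ nonzero rows. Hence
\begin{equation}\label{eq:bounded}
(\bv B^2)_{ii}\le N\ \text{ for all }i,\qquad\text{and}\qquad\norm{\bv B}_F\le N.
\end{equation}
We fix $\theta>0$, split $\bv B$ as in Definition \ref{def:split}, let $\bv D$ be a halving matrix, and put
\[
\bv E=\bv U^T(\bv D-\bv I)\bv U.
\]
We first show that the outlying eigenvalues move little if $\bv E$ is small, and then that $\bv E$ is usually small.

\begin{lemma}[Perturbation of outlying eigenvalues]\label{lem:perturb}
Suppose $\norm{\bv E}_2\le\theta$. Then $\bv J(|\Lam|+\bv E)$ has real eigenvalues, and for each $i\in[r]$ the $i$th largest has the same sign as $\lambda_i(\Lam)$ and is within $\theta$ of it.
\end{lemma}

\begin{proof}
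For positive definite $\bv Q$, the inverse of $\bv{JQ}$ is $\bv Q^{-1}\bv J$, which is similar to the symmetric matrix $\bv Q^{-1/2}\bv J\bv Q^{-1/2}$. By Fact \ref{fact:cf} with $\bv x=\bv Q^{1/2}\bv y$, the $k$th largest eigenvalue of this inverse is
\begin{equation}\label{eq:nu}
\nu_k(\bv Q)=\max_{\dim F=k}\ \min_{\bv 0\ne\bv y\in F}\frac{\bv y^T\bv J\bv y}{\bv y^T\bv Q\bv y}.
\end{equation}
If $\nu_k(\bv Q)>0$, the numerator is positive on a maximizing subspace. So replacing $\bv Q$ by a positive definite $\bv Q'\preceq\bv Q$ cannot decrease $\nu_k$.

Let $\bv M=|\Lam|+\bv E$. Then $\bv 0\prec|\Lam|-\theta\bv I\preceq\bv M\preceq|\Lam|+\theta\bv I$. If $a_1\le\dots\le a_\ell$ are the positive entries of $\Lam$, it follows that for $k\in[\ell]$,
\begin{equation}\label{eq:sandwich}
\frac1{a_k+\theta}=\nu_k(|\Lam|+\theta\bv I)\le\nu_k(\bv M)\le\nu_k(|\Lam|-\theta\bv I)=\frac1{a_k-\theta}.
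\end{equation}
So $\bv{JM}$ has positive eigenvalues $1/\nu_1(\bv M)\le\dots\le1/\nu_\ell(\bv M)$ within $\theta$ of $a_1,\dots,a_\ell$, respectively. The same argument for $-\Lam$ and $-\bv J$ gives $r-\ell$ negative eigenvalues of $\bv{JM}$ within $\theta$ of the negative entries of $\Lam$, in order. This accounts for all $r$ eigenvalues.
\end{proof}

\begin{lemma}[Fourth moment]\label{lem:moment}
$\E\norm{\bv E}_2^4\le3N^4/\theta^2$.
\end{lemma}

\begin{proof}
Let $\bv K=\bv U\bv U^T=\bv V|\Lam|\bv V^T$. Since $|\lambda|\le\lambda^2/\theta$ when $|\lambda|>\theta$, we have $\bv 0\preceq\bv K\preceq\bv B^2/\theta$. By \eqref{eq:bounded}, the diagonal entries of $\bv K$, and therefore all its entries, have magnitude at most $N/\theta$. Also $\norm{\bv K}_F=\norm{\bv B_o}_F\le N$. With $z_i=\bv D_{ii}-1$,
\[
\norm{\bv E}_2^4\le\tr(\bv E^4)=\tr\big(((\bv D-\bv I)\bv K)^4\big)=\sum_{i,j,k,l}z_iz_jz_kz_l\,\bv K_{ij}\bv K_{jk}\bv K_{kl}\bv K_{li}.
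\]
The $z_i$ are independent with mean zero, so a term has zero expectation unless its four indices form two equal pairs. There are three ways to pair them, and each gives nonnegative terms. As $|z_i|\le1$,
\[
\E\norm{\bv E}_2^4\le\sum_{i,j}\left(2\,\bv K_{ii}\bv K_{jj}\bv K_{ij}^2+\bv K_{ij}^4\right)\le3\,\frac{N^2}{\theta^2}\,\norm{\bv K}_F^2\le\frac{3N^4}{\theta^2}.\qedhere
\]
\end{proof}

Adding the middle eigenvalues gives the bound for one stage.

\begin{lemma}[One halving step]\label{lem:step}
$\Prob\left[d(\bv D^{1/2}\bv B\bv D^{1/2},\bv B)>4\theta\right]\le2N^2/\theta^3$.
\end{lemma}

\begin{proof}
We have $\norm{\bv B_m}_2\le\theta$ and $\norm{\bv D^{1/2}\bv B_m\bv D^{1/2}}_2\le2\theta$, so Fact \ref{fact:weyl} gives
\begin{equation}\label{eq:middle}
d(\bv D^{1/2}\bv B\bv D^{1/2},\bv B)\le d(\bv D^{1/2}\bv B_o\bv D^{1/2},\bv B_o)+3\theta.
\end{equation}
If $r=0$ we are done. Otherwise, by Fact \ref{fact:product}, the eigenvalues of $\bv D^{1/2}\bv U\bv J\bv U^T\bv D^{1/2}$ are those of $\bv J\bv U^T\bv D\bv U=\bv J(|\Lam|+\bv E)$ and $n-r$ zeros. The eigenvalues of $\bv B_o$ are those of $\Lam$ and $n-r$ zeros. If $\norm{\bv E}_2\le\theta$, Lemma \ref{lem:perturb} shows that the zeros occupy the same positions in the two sorted lists, and that the other entries differ by at most $\theta$. Then \eqref{eq:middle} is at most $4\theta$.

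By Lemma \ref{lem:moment} and Markov's inequality, $\Prob[\norm{\bv E}_2>\theta]\le3N^4/\theta^6$. A probability is at most its own square root, so this one is also at most $2N^2/\theta^3$.
\end{proof}

\subsection{Main Accuracy Bound}\label{sec:main}

It remains to chain the steps together.

\mainthm*

\begin{proof}
Let $p_j=\min(1,2^js/n)$, and let $L\ge0$ be the first index with $p_L=1$. Start from $S_L=[n]$. For $j=L-1,\dots,0$, form $S_j$ by keeping each element of $S_{j+1}$ independently with probability $p_j/p_{j+1}\in[1/2,1]$. Then $S_j$ contains each index independently with probability $p_j$, so we may take $S=S_0$.

Let $\bv A^{(j)}$ be the $n\times n$ matrix obtained from $\bv A/p_j$ by zeroing the rows and columns outside $S_j$. Then $\bv A^{(L)}=\bv A$ and $\lambda_i(\bv A^{(0)})=\tilde\lambda_i$, so we must bound $d(\bv A^{(0)},\bv A^{(L)})$. We allow step $j$ an error of $\epsilon_jn$, where $\epsilon_j=0.1\cdot0.9^j\,\epsilon$. Note that $\sum_{j\ge0}\epsilon_j=\epsilon$.

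Fix $j<L$ and condition on $S_{j+1}$. The matrix $\bv B=p_{j+1}\bv A^{(j+1)}$ has $\norm{\bv B}_\infty\le1$ and at most $N=|S_{j+1}|$ nonzero rows, and $p_{j+1}\bv A^{(j)}=\bv D^{1/2}\bv B\bv D^{1/2}$ for a halving matrix $\bv D$. The binomial variable $N$ has mean $\mu=np_{j+1}\ge2^js\ge1$, so $\E N^2\le\mu^2+\mu\le2\mu^2$. Apply Lemma \ref{lem:step} with $\theta=\epsilon_j\mu/4$, so that $4\theta/p_{j+1}=\epsilon_jn$, and average over $S_{j+1}$:
\[
\Prob\left[d(\bv A^{(j)},\bv A^{(j+1)})>\epsilon_jn\right]\le\frac{2\,\E N^2}{\theta^3}\le\frac{256}{\epsilon_j^3\mu}\le\frac{256000}{\epsilon^3s}\cdot1.458^{-j}.
\]
Since $\sum_{j\ge0}1.458^{-j}<3.2$, these probabilities sum to at most $10^6/(\epsilon^3s)\le\delta$. If none of these events occurs, the triangle inequality gives $d(\bv A^{(0)},\bv A^{(L)})\le\sum_j\epsilon_jn\le\epsilon n$.
\end{proof}

\section{Conclusion}

The uniform sampling theorem of \cite{BDD} reduces to the case in which at least half of the indices are kept, and that case needs only a fourth moment and the Courant--Fischer theorem. The reduction works because every principal submatrix inherits the bound on the entries. We have not treated the sparsity and row norm sampling theorems of \cite{BDD}, where the corresponding bounds on rows are not automatically inherited. It would be interesting to know whether halving simplifies those results as well.

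\appendix

\section{Refined Bound for Uniform Sampling}\label{app:refined}

Here we prove Theorem \ref{thm:refined}. We keep the notation of Section \ref{sec:step} and strengthen Lemmas \ref{lem:perturb} and \ref{lem:moment}. To locate an eigenvalue of magnitude $t$, the matrix $\bv E$ needs to be as small as $\theta$ only in directions whose eigenvalues have magnitude near $t$. Allowing different accuracy at different scales is an idea of \cite{SW}. We implement it with a single diagonal weight. Let $T=\{|\Lam_{jj}|:j\in[r]\}$, and for $t\in T$ define
\[
\bv W_t=\big|\,|\Lam|-t\bv I\,\big|+\theta\bv I .
\]

\begin{lemma}[Weighted perturbation bound]\label{lem:wperturb}
The conclusion of Lemma \ref{lem:perturb} holds whenever $-\bv W_t\preceq\bv E\preceq\bv W_t$ for all $t\in T$.
\end{lemma}

\begin{proof}
Let $\bv M=|\Lam|+\bv E$. Taking $t=\min T$ gives $\bv M\succeq|\Lam|-\bv W_t=(t-\theta)\bv I\succ\bv 0$, so \eqref{eq:nu} applies to $\bv M$. The hypothesis is unchanged when $\Lam$ is negated. As in Lemma \ref{lem:perturb}, it therefore suffices to prove the bounds on $\nu_k(\bv M)$ in \eqref{eq:sandwich}. Fix $k\in[\ell]$ and let $t=a_k$.

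On the $k$ coordinates holding $a_1,\dots,a_k$, the diagonal matrix $|\Lam|+\bv W_t$ equals $t+\theta$ and $\bv J$ equals $1$. On their span, $\bv y^T\bv M\bv y\le(t+\theta)\,\bv y^T\bv J\bv y$. Hence $\nu_k(\bv M)\ge1/(t+\theta)$.

Next consider any coordinate $j$ other than the $k-1$ holding $a_1,\dots,a_{k-1}$, and put $x=|\Lam_{jj}|$. If $x\ge t$, the $j$th entry of $|\Lam|-\bv W_t$ is $t-\theta$. If $x<t$, then $\bv J_{jj}=-1$ and the entry is $2x-t-\theta\ge-(t-\theta)$. In both cases it is at least $(t-\theta)\bv J_{jj}$. So $\bv y^T\bv M\bv y\ge(t-\theta)\,\bv y^T\bv J\bv y$ on a subspace of codimension $k-1$. Every $k$-dimensional subspace contains a nonzero vector of this one, so $\nu_k(\bv M)\le1/(t-\theta)$.
\end{proof}

We verify the hypothesis with the following standard inequality, stated in two-sided form.

\begin{fact}[Matrix Hoeffding {\cite[Theorem 1.3]{Tropp12}}]\label{fact:hoeffding}
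Let $\bv X_1,\dots,\bv X_n$ be independent random symmetric $r\times r$ matrices with mean zero. Suppose that $\bv X_i^2\preceq\bv C_i^2$ almost surely for fixed symmetric $\bv C_i$, and that $\norm{\sum_i\bv C_i^2}_2\le\sigma^2$. Then $\Prob[\norm{\sum_i\bv X_i}_2\ge u]\le2r\,e^{-u^2/(8\sigma^2)}$ for all $u\ge0$.
\end{fact}

\begin{lemma}[One halving step, refined]\label{lem:wstep}
$\Prob\left[d(\bv D^{1/2}\bv B\bv D^{1/2},\bv B)>4\theta\right]\le2(N/\theta)^4e^{-\theta^2/(8N)}$.
\end{lemma}

\begin{proof}
Fix $t\in T$, and let $\bv g_i^T$ be the $i$th row of $\bv U\bv W_t^{-1/2}$, so that
$\bv W_t^{-1/2}\bv E\bv W_t^{-1/2}=\sum_iz_i\bv g_i\bv g_i^T$.
For $x\in T$ and $w=|x-t|+\theta$ we have $xw\ge\theta(|x-t|+x)\ge\theta t$, and symmetrically $tw\ge\theta x$. That is, $x/w\le x^2/(\theta t)$ and $x/w\le t/\theta$. With \eqref{eq:bounded}, these two inequalities give
\[
\norm{\bv g_i}_2^2\le\frac{(\bv V\Lam^2\bv V^T)_{ii}}{\theta t}\le\frac N{\theta t}
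\qquad\text{and}\qquad
\sum_i\bv g_i\bv g_i^T=|\Lam|\bv W_t^{-1}\preceq\frac t\theta\,\bv I .
\]
Hence $\sum_i(\bv g_i\bv g_i^T)^2\preceq(N/\theta^2)\bv I$. By Fact \ref{fact:hoeffding} with $\bv C_i=\bv g_i\bv g_i^T$ and $u=1$, the condition $-\bv W_t\preceq\bv E\preceq\bv W_t$ fails with probability at most $2re^{-\theta^2/(8N)}$. Take a union bound over $T$, using $|T|\le r\le\norm{\bv B}_F^2/\theta^2\le N^2/\theta^2$. When the condition holds for every $t$, the first paragraph of the proof of Lemma \ref{lem:step} applies with Lemma \ref{lem:wperturb} in place of Lemma \ref{lem:perturb}, and the distance is at most $4\theta$.
\end{proof}

\refinedthm*

\begin{proof}
Use the same $S_j$, $\epsilon_j$, $\mu$, and $\theta=\epsilon_j\mu/4$ as in Section \ref{sec:main}. By the Chernoff bound, $|S_{j+1}|\le2\mu$ except with probability $e^{-\mu/3}$. Lemma \ref{lem:wstep} with $N=2\mu$ then gives
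\[
\Prob\left[d(\bv A^{(j)},\bv A^{(j+1)})>\epsilon_jn\right]
\le e^{-\mu/3}+2\left(\frac8{\epsilon_j}\right)^4e^{-\epsilon_j^2\mu/256}
\le\frac{10^4}{\epsilon_j^4}\,e^{-\epsilon_j^2\mu/256}.
\]
Put $h=\epsilon^2s/25600$. Since $\mu\ge2^js$, we have $\epsilon_j^2\mu/256\ge1.62^jh\ge(1+j/2)h$. Also $\epsilon_j^{-4}\le10^4\cdot2^j\epsilon^{-4}$. For $h\ge4$, the failure probabilities therefore sum to at most
\[
\frac{10^8}{\epsilon^4}\,e^{-h}\sum_{j\ge0}\left(2e^{-h/2}\right)^j\le\frac{2\cdot10^8}{\epsilon^4}\,e^{-h}.
\]
If $s\ge c\,\epsilon^{-2}\log(2/(\epsilon\delta))$ with $c$ large enough, then $h\ge4$ and this sum is at most $\delta$. Outside the failure events, the triangle inequality again gives $d(\bv A^{(0)},\bv A)\le\epsilon n$.
\end{proof}

\end{document}
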